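\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\newcommand{\R}{\mathbb R}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Pc}{\mathring P}
\newcommand{\Ac}{\mathring A}
\newcommand{\Mc}{\mathring M}
\newcommand{\nc}{\mathring{\mb n}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Melzak's Edge-Length Problem\\ for Centrally Symmetric Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cube, and only the cube, has the least total edge length among
centrally symmetric convex polyhedra of given volume.  This settles the
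symmetric case of a problem of Melzak from 1965.  Without symmetry, we
show that a convex polyhedron of unit volume has total edge length
greater than $11.5$; the conjectured minimum is $11.896\ldots$.  We
also prove Melzak's conjecture for polyhedra with triangular faces.
The conjecture for arbitrary polyhedra remains open.
\end{abstract}

\section{Introduction}

The \emph{total edge length} $L$ of a convex polyhedron
$P\subset\R^3$ is the sum of the lengths of its edges.  If $P$ has
volume $V$ and surface area $A$, put
\[
 \mu(P):=\frac{L^3}{V},\qquad \iota(P):=\frac{A}{V^{2/3}}.
\]
The regular tetrahedron has $\mu=1296\sqrt2=1832.8\ldots$, and the cube
has $\mu=1728$.  The right triangular prism with nine equal edges has
$\mu=972\sqrt3=1683.5\ldots=(11.896\ldots)^3$.  In 1965, Melzak asked
for the minimum of $\mu$ and conjectured that this prism attains it
\cite{Melzak}; see also \cite{CFG}.

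Sharp answers have been confined to special families.  Melzak treated
tetrahedra, and Berger treated prisms, pyramids, and the regular solids
\cite{Berger}.  Valfells reviews these results and studies minimizing
sequences by variational methods \cite{Valfells}.  The closest earlier
work is that of Kadlicsk\'o, L\'angi, and Lyu, who solved the problem
for parallelohedra \cite[Theorem~3]{KLL}.  These are centrally symmetric
and fall into five combinatorial types.

For arbitrary polyhedra, the best earlier bound known to us is
Aberth's, $\mu>432\pi=(11.07\ldots)^3$ \cite{Aberth}.  When the inradius
is fixed instead of the volume, Besicovitch and Eggleston proved that
the cube is optimal \cite{BE}.

Hales and Song recently minimized $\iota$ over parallelohedra \cite{HS};
Cesaroni and Novaga gave an independent proof \cite{CN}.  The central
step in \cite{HS} is an affine reduction.  One passes to a canonical
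position, removes the linear deformation by trace AM--GM, expands the
resulting determinant by Cauchy--Binet, and applies Jensen's
inequality.  Only a scalar inequality is left.  We carry this step over
to edge length, with no restriction on the combinatorial type or the
number of faces.

\begin{theorem}[the symmetric case]\label{thm:symmetric}
Every centrally symmetric convex polyhedron $P\subset\R^3$ satisfies
\[
 \mu(P)\ge1728.
\]
The only polyhedra giving equality are cubes.
\end{theorem}

Without symmetry we fall short of the conjectured constant.  The next
theorem determines the infimum of $L/V^{1/3}$ to within $3.5$ percent.

\begin{theorem}[arbitrary polyhedra]\label{thm:general}
Every convex polyhedron $P\subset\R^3$ satisfies
\[
 \mu(P)>(11.5)^3=1520.875.
\]
If all faces of $P$ are triangles, then $\mu(P)>1745$.
\end{theorem}

In particular, Melzak's conjectured inequality holds for all centrally
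symmetric polyhedra and for all polyhedra with triangular faces.

\subsection*{Outline of the proof}

Edge length and volume are compared through the face areas $A_f$.
The isoperimetric inequality for $k$-gons is too weak for this purpose,
because tiny faces can give a large face many sides at almost no cost.
Section~\ref{sec:edges} therefore singles out a few principal faces and
gives them more than half of each edge that they share with another
kind of face.  The result is a family of inequalities
\[
 L\ge\sum_f t_f\sqrt{A_f}
\]
in which only principal neighbors are counted.
Section~\ref{sec:caps} bounds $\iota$ from below in terms of
$\sum_f(A_f/A)^2$.

Section~\ref{sec:affine} contains the affine reduction.  It attaches to
$P$ a canonical image $\Pc$ and positive weights $c_f$ of sum $3$, and
turns each of the inequalities above into
\[
 \mu(P)^{2/3}\ge3\,\iota(\Pc)\prod_f\left(\frac{t_f^2}{c_f}\right)^{c_f/3}.
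\]
For symmetric polyhedra, Section~\ref{sec:symmetric} reduces the right
side to a function of two scalars and proves
Theorem~\ref{thm:symmetric}.  Section~\ref{sec:general} proves
Theorem~\ref{thm:general}.  It needs the minima of ten quartics in one
variable, which are given in the appendix.  All numerical steps can be
checked with a pocket calculator.

\subsection*{Notation}

Polyhedra are bounded, convex, and three-dimensional.  Vectors are bold.
A face $f$ has area $A_f$ and outer unit normal $\mb n_f$, and
$s_f:=\sqrt{A_f}$.  Two faces are \emph{neighbors} if they share an
edge; by convexity they share only one.  The support function of a
convex body $K$ is $h_K$.  As in \cite{HS}, a circle above a symbol
refers to canonical position.  Logarithms are natural.  We put
\[
 q(P):=\sum_f\left(\frac{A_f}{A}\right)^2,\qquad
 \tau_k:=\sqrt{k\tan(\pi/k)}\quad(k\ge3).
\]

\section{Polygons and shared edges}\label{sec:edges}

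We use Minkowski's first inequality \cite[\S7.2]{Schneider} in two
dimensions.  If a convex polygon has area $s^2$, side lengths $\ell_e$,
and outer unit normals $\mb u_e$, then every planar convex body $W$
satisfies
\begin{equation}\label{eq:mink2}
 \sum_e h_W(\mb u_e)\,\ell_e\ge2s\sqrt{\area W}.
\end{equation}
In three dimensions it says that every convex body $K\subset\R^3$
satisfies
\begin{equation}\label{eq:mink3}
 \sum_f h_K(\mb n_f)\,A_f\ge3V^{2/3}(\vol K)^{1/3}.
\end{equation}

\subsection{Polygons with marked sides}

For $0<u\le r$ and an integer $k\ge0$, set
\[
 \omega_k(u,r):=\pi r^2-k\left(r^2\arccos\frac ur-u\sqrt{r^2-u^2}\right).
\]
Two special values are
\begin{equation}\label{eq:special}
 \omega_k(u,u)=\pi u^2,\qquad
 \omega_k\Bigl(u,\frac{u}{\cos(\pi/k)}\Bigr)=u^2\tau_k^2\quad(k\ge3).
\end{equation}

\begin{lemma}\label{lem:marked}
Mark at most $k$ sides of a convex polygon of area $s^2$.  Let $\ell'$
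and $\ell''$ be the total lengths of the marked and the unmarked sides.
If $0<u\le r$ and $\omega_k(u,r)\ge0$, then
\[
 u\ell'+r\ell''\ge2s\sqrt{\omega_k(u,r)}.
\]
\end{lemma}

\begin{proof}
Let $W$ consist of the points $\mb z$ with $|\mb z|\le r$ and
$\mb u_e\cdot\mb z\le u$ for every marked side $e$.  It arises from a
disk by deleting at most $k$ circular segments, so
$\area W\ge\omega_k(u,r)$.  Also $h_W(\mb u_e)\le u$ on marked sides and
$h_W(\mb u_e)\le r$ on the others.  Now use \eqref{eq:mink2}.
\end{proof}

\subsection{Principal faces}

For $\frac12\le\rho<1$, define
\[
 \tau(k,\rho):=2\Bigl(\max_{1/2\le r\le\rho}\omega_k(\tfrac12,r)\Bigr)^{1/2}.
\]
By \eqref{eq:special}, we always have $\tau(k,\rho)\ge\sqrt\pi$, and
\begin{equation}\label{eq:tau-k}
 \tau(k,\rho)\ge\tau_k\qquad(k\ge4,\ \rho\ge1/\sqrt2).
\end{equation}

\begin{proposition}[edge sharing]\label{prop:sharing}
Declare some faces of $P$ to be principal, and suppose that each
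principal face $f$ has at most $k_f$ principal neighbors.  For
$\frac12\le\rho<1$,
\begin{equation}\label{eq:sharing}
 L\ge\sum_{f\ \mathrm{principal}}\tau(k_f,\rho)\,s_f
      +t'\sum_{f\ \mathrm{not\ principal}}s_f,
\end{equation}
where $t'=2(1-\rho)\sqrt\pi$.  If there are at most $j$ principal faces,
where $j\ge3$ and $2(1-\rho)\le\cos(\pi/j)$, then \eqref{eq:sharing}
also holds with $t'=2(1-\rho)\tau_j$.
\end{proposition}

\begin{proof}
Divide the length of each edge between its two faces.  If exactly one
of them is principal, it receives the fraction $\rho$ and the other
receives $1-\rho$.  Otherwise each receives one half.  The amounts
received add up to $L$.

In every face, mark the sides shared with a principal neighbor.  A
principal face receives $\frac12\ell'+\rho\ell''$.  By
Lemma~\ref{lem:marked}, with $u=\frac12$ and the best $r\le\rho$, this is
at least $\tau(k_f,\rho)s_f$.  Any other face receives
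$(1-\rho)\ell'+\frac12\ell''$.  Here the lemma applies with $u=1-\rho$
and $u\le r\le\frac12$.  By \eqref{eq:special}, the choices $r=u$ and
$r=u/\cos(\pi/j)$ give the two values of $t'$.
\end{proof}

\section{Caps and the distribution of area}\label{sec:caps}

Lower bounds for $\iota$ in terms of the number of faces are classical
\cite[Chapter~V]{FT}.  We need one that is insensitive to small faces.
In the following bound, $1/q$ takes the place of the number of faces.

\begin{proposition}[cap inequality]\label{prop:caps}
For every polyhedron, $q=q(P)<\frac12$ and
\begin{equation}\label{eq:caps}
 \iota(P)^3\ge36\pi\,\frac{1-q}{(1-2q)^2}.
\end{equation}
\end{proposition}

\begin{proof}
Put $a_f:=A_f/A$.  Since $\sum_fa_f\mb n_f=0$ and the normals are not
all parallel, each $a_f$ is less than $\frac12$.  Hence $q<\frac12$.  Let
\[
 K:=\{\mb z:\ |\mb z|\le1,\ \mb n_f\cdot\mb z\le1-2a_f\text{ for all }f\}.
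\]
A cap of height $2a$ in the unit ball has volume
$\frac{4\pi}3(3a^2-2a^3)$, and $\sum_fa_f^3\ge q^2$ by Cauchy--Schwarz.
Therefore
\[
 \vol K\ge\frac{4\pi}3(1-3q+2q^2)=\frac{4\pi}3(1-q)(1-2q).
\]
The left side of \eqref{eq:mink3} is at most
$\sum_f(1-2a_f)A_f=(1-2q)A$.  Cubing \eqref{eq:mink3} gives
\eqref{eq:caps}.
\end{proof}

\begin{corollary}[two tangent bounds]\label{cor:tangent}
With $q=q(P)$,
\begin{align}
 \frac32\log\frac{\iota(P)}6&\ge-0.0093+\frac{12}5\Bigl(q-\frac16\Bigr),
       \label{eq:tangent-cube}\\
 11.5\,V^{1/3}&<(5.49-4.5\,q)\sqrt A.\label{eq:tangent-prism}
\end{align}
\end{corollary}

\begin{proof}
By \eqref{eq:caps}, the left side of \eqref{eq:tangent-cube} is at least
\[
 \tfrac12\log\tfrac\pi6+\tfrac12\log(1-q)-\log(1-2q).
\]
This function is convex on $[0,\frac12)$.  At $q=\frac16$ it has slope
$\frac{12}5$ and value $\frac12\log\frac{5\pi}{16}=-0.00921\ldots$.
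This proves \eqref{eq:tangent-cube}.

Next write \eqref{eq:caps} as $V^{1/3}\le(36\pi)^{-1/6}\xi(q)\sqrt A$,
where $\xi(q):=(1-2q)^{1/3}(1-q)^{-1/6}$.  The function $\xi$ is concave,
because
\[
 \frac{\xi''}{\xi}=-\frac8{9(1-2q)^2}-\frac2{9(1-2q)(1-q)}
                   +\frac7{36(1-q)^2}<0.
\]
We have $\xi(0.23)=0.850582\ldots$ and $\xi'(0.23)=-0.86599\ldots$, so
$\xi(q)\le1.04977-0.865\,q$.  Multiplication by
$11.5\,(36\pi)^{-1/6}<5.2295$ gives \eqref{eq:tangent-prism}.
\end{proof}

\section{Canonical position and weighted averaging}\label{sec:affine}

\subsection{The canonical weights}

A general polyhedron has no zone matrix, so the canonical position of
\cite{HS} is not available.  We replace it by Petty's position of
minimal surface area \cite{Petty}.

For $M\in\SL(3,\R)$, the face $Mf$ of $MP$ has area
$A_f|M^{-T}\mb n_f|$.  Since the normals span $\R^3$, the sum of these
areas has compact sublevel sets in $\SL(3,\R)$.  Fix a minimizer $\Mc$
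and put $\Pc:=\Mc P$.  Write $\Ac$, $\Ac_f$, and $\nc_f$ for its surface
area, face areas, and unit normals.  The \emph{canonical weights} are
$c_f:=3\Ac_f/\Ac$.

\begin{lemma}\label{lem:weights}
The canonical weights satisfy
\begin{equation}\label{eq:isotropic}
 \sum_fc_f=3,\qquad \sum_fc_f\nc_f\nc_f^T=I_3,\qquad c_f\le\frac34.
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be symmetric with trace zero.  The surface area of $e^{tX}\Pc$
is stationary at $t=0$, so $\sum_fc_f\nc_f^TX\nc_f=0$.  The matrix in
\eqref{eq:isotropic} is therefore scalar, and its trace is $3$.  Since
also $\sum_gc_g\nc_g=0$, every face $f$ satisfies
\[
 \frac{16}9c_f\le\sum_gc_g\Bigl(\nc_g\cdot\nc_f+\frac13\Bigr)^2=\frac43.
 \qedhere
\]
\end{proof}

\subsection{Removing the linear deformation}

The next proof follows the pattern of \cite[\S\S4--5]{HS}.  Its
determinant estimate is an instance of the Ball--Barthe inequality
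\cite{Ball,Barthe}, which also appears in \cite{CN}.

\begin{proposition}[affine reduction for edge length]\label{prop:affine}
If positive numbers $t_f$ satisfy $L\ge\sum_ft_fs_f$, then
\begin{equation}\label{eq:affine}
 \mu(P)^{2/3}\ge3\,\iota(\Pc)\prod_f\left(\frac{t_f^2}{c_f}\right)^{c_f/3}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\mb v_f:=\Mc^T\nc_f$ and $r_f:=|\mb v_f|$, so that $A_f=r_f\Ac_f$.
The positive definite matrix
\[
 H:=\sum_fc_fr_f^{-2}\,\mb v_f\mb v_f^T
\]
has trace $3$.  Trace AM--GM gives $\det H\le1$.

For a set $J$ of three faces, let
$p_J:=\det(\nc_f:f\in J)^2\prod_{f\in J}c_f$.  By Cauchy--Binet,
\[
 \det\Bigl(\sum_fz_fc_f\nc_f\nc_f^T\Bigr)=\sum_Jp_J\prod_{f\in J}z_f
\]
for all real $z_f$.  Evaluate this identity and its partial derivatives
at the point where all $z_f=1$.  By \eqref{eq:isotropic}, we obtain
$\sum_Jp_J=1$ and $\sum_{J\ni f}p_J=c_f$.  As $\det\Mc=1$, Jensen's
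inequality for the exponential function yields
\[
 1\ge\det H=\sum_Jp_J\prod_{f\in J}r_f^{-2}
 \ge\prod_J\prod_{f\in J}r_f^{-2p_J}=\prod_fr_f^{-2c_f}.
\]
Thus $\prod_fA_f^{c_f}\ge\prod_f\Ac_f^{c_f}$.  AM--GM with the weights
$c_f/3$ now gives
\[
 L^2\ge9\prod_f\left(\frac{t_f^2A_f}{c_f^2}\right)^{c_f/3}
 \ge9\prod_f\left(\frac{t_f^2\Ac_f}{c_f^2}\right)^{c_f/3}
 =3\Ac\prod_f\left(\frac{t_f^2}{c_f}\right)^{c_f/3}.
\]
Divide by $V^{2/3}$, noting that $P$ and $\Pc$ have the same volume.
\end{proof}

\section{Centrally symmetric polyhedra}\label{sec:symmetric}

In this section $P$ is centrally symmetric, with $m$ pairs of opposite
faces.  Until the completion of the proof, we assume $m\ge4$.

\subsection{Reduction to two scalars}

Opposite faces have equal canonical weights.  Let $x_i$ be the sum of
the two weights in the $i$th pair, and let $\pm\nc_i$ be the normals of
that pair in $\Pc$.  Number the pairs so that $x_1\ge\dots\ge x_m$.  Then
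\begin{equation}\label{eq:pairs}
 \sum_ix_i=3,\qquad \sum_ix_i\nc_i\nc_i^T=I_3,\qquad
 q(\Pc)=\frac1{18}\sum_ix_i^2.
\end{equation}
Testing the middle identity on $\nc_i$ shows that $x_i\le1$.  Set
\[
 y:=x_4,\qquad
 \varepsilon:=\sum_{i\ge4}x_i=\sum_{i\le3}(1-x_i).
\]
We have $0<y\le\frac34$ and $y\le\varepsilon$.

Let the six faces in the first three pairs be principal.  A face is not
a neighbor of its opposite, so each of them has at most four principal
neighbors.  Apply Proposition~\ref{prop:sharing} with $k_f=4$ and $j=6$.
Both $\rho=1/\sqrt2$ and $\rho=\frac35$ are admissible.  The coefficient
$t_i$ of each face in the $i$th pair may be taken as follows.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
$\rho$ & $t_i/2$ for $i\le3$ & $t_i/2$ for $i\ge4$\\
\midrule
$1/\sqrt2$ & $1$ & $(1-1/\sqrt2)\,\tau_6=e^{-0.6067\ldots}$\\[2pt]
$3/5$ & $\omega_4(\frac12,\frac35)^{1/2}=e^{-0.02516\ldots}$
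      & $\frac25\,\tau_6=e^{-0.29506\ldots}$\\
\bottomrule
\end{tabular}
\end{center}
Put $D:=\log(\mu(P)/1728)$.  In terms of pairs, \eqref{eq:affine} reads
\[
 D\ge\frac32\log\frac{\iota(\Pc)}6+\frac12\sum_ix_i\log\frac1{x_i}
       +\sum_ix_i\log\frac{t_i}2.
\]
Using the better row of the table, we conclude that
\begin{equation}\label{eq:D}
 D\ge G-\min\{0.607\,\varepsilon,\ 0.0756+0.27\,\varepsilon\},
\end{equation}
where
\[
 G:=\frac32\log\frac{\iota(\Pc)}6+\frac12\sum_ix_i\log\frac1{x_i}.
\]

\subsection{Two lower bounds for $G$}

Define
\[
 \phi(y):=\frac{\log(1/y)}{2(1-y)}=\frac12\int_0^1\frac{dz}{z+(1-z)y}.
\]
The integral shows that $\phi$ is decreasing and that $y\phi(y)$ is
concave on $(0,1)$.

\begin{lemma}\label{lem:G}
We have
\begin{equation}\label{eq:G-far}
 G\ge-0.0093+\varepsilon\Bigl(\phi(y)-\frac2{15}\Bigr).
\end{equation}
If $\varepsilon\le0.02$, then also
\begin{equation}\label{eq:G-near}
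 G\ge\varepsilon\Bigl(\phi(y)-\frac38\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be concave on $[0,1]$ with $g(0)=g(1)=0$.  For $i\ge4$ we have
$x_i\le y$, and hence $g(x_i)\ge x_i\,g(y)/y$.  For $i\le3$ we have
$x_i\ge y$, and hence $g(x_i)\ge(1-x_i)\,g(y)/(1-y)$.  Summing gives
\begin{equation}\label{eq:chord}
 \sum_ig(x_i)\ge\varepsilon\,\frac{g(y)}{y(1-y)}.
\end{equation}

By \eqref{eq:pairs}, $q(\Pc)-\frac16=-\frac1{18}\sum_ix_i(1-x_i)$.  Thus
\eqref{eq:tangent-cube}, applied to $\Pc$, gives
$G\ge-0.0093+\sum_ig(x_i)$ with
\[
 g(x):=\frac12x\log\frac1x-\frac2{15}x(1-x).
\]
Here $g''(x)=-\frac1{2x}+\frac4{15}<0$ on $(0,1]$, so \eqref{eq:chord}
proves \eqref{eq:G-far}.

Now let $\varepsilon\le0.02$, and put
$K:=\{\mb z:|\nc_i\cdot\mb z|\le1\text{ for }i=1,2,3\}$.  For
$\mb z\in K$,
\[
 |\mb z|^2=\sum_ix_i(\nc_i\cdot\mb z)^2\le3+\varepsilon|\mb z|^2,
\]
so $|\mb z|\le\sqrt{3/0.98}<\frac74$.  In particular $K$ is a
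parallelepiped, of volume $8/|\det(\nc_1,\nc_2,\nc_3)|\ge8$.  Inequality
\eqref{eq:mink3} for $\Pc$ gives
\[
 6V^{2/3}\le\frac{\Ac}3\sum_ix_ih_K(\nc_i)
 \le\frac{\Ac}3\Bigl(3-\varepsilon+\frac74\varepsilon\Bigr)
 =\Ac\Bigl(1+\frac\varepsilon4\Bigr).
\]
Hence $\frac32\log(\iota(\Pc)/6)\ge-\frac38\varepsilon$.  Together with
\eqref{eq:chord} for $g(x)=\frac12x\log(1/x)$, this proves
\eqref{eq:G-near}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
If $m=3$, then $P$ is a parallelepiped, with edge lengths
$\ell_1,\ell_2,\ell_3$ say, and
\[
 L=4(\ell_1+\ell_2+\ell_3)\ge12(\ell_1\ell_2\ell_3)^{1/3}\ge12V^{1/3}.
\]
Equality means that the three edges are equal and mutually orthogonal.

For $m\ge4$ we show that $D>0$.  We use the values
\[
 \phi(0.02)>1.99,\qquad \phi(0.1)>1.279,\qquad \phi(0.75)>0.575.
\]
\begin{enumerate}
\item \emph{The case $\varepsilon\le0.02$.}  Then $y\le0.02$.  By
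\eqref{eq:D} and \eqref{eq:G-near},
\[
 D\ge\varepsilon\,(1.99-0.375-0.607)>0.
\]
\item \emph{The case $\varepsilon>0.02$ and $y\le0.1$.}  By
\eqref{eq:D} and \eqref{eq:G-far},
\[
 D\ge-0.0093+0.02\,(1.279-0.134-0.607)>0.001.
\]
\item \emph{The case $0.1\le y\le0.75$.}  Take the second term of the
minimum in \eqref{eq:D}.  Since $\phi(y)>0.404$ and $\varepsilon\ge y$,
inequality \eqref{eq:G-far} gives
\[
 D\ge-0.0849+\varepsilon\,(\phi(y)-0.404)
  \ge-0.0849+y\,(\phi(y)-0.404).
\]
The last expression is concave in $y$.  It exceeds $0.002$ at $y=0.1$
and $0.04$ at $y=0.75$, so it is positive in between.
\end{enumerate}
These cases are exhaustive.  Hence $\mu(P)>1728$ whenever $m\ge4$.
\end{proof}

\section{Polyhedra without symmetry}\label{sec:general}

\subsection{Triangular faces}

\begin{proposition}\label{prop:triangles}
If every face of $P$ is a triangle, then $\mu(P)>1745$.
\end{proposition}

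\begin{proof}
A triangle of area $s^2$ has perimeter at least $2\tau_3s$, so
Proposition~\ref{prop:affine} applies with $t_f^2=\tau_3^2=3\sqrt3$.
Let $q=q(\Pc)=\frac19\sum_fc_f^2$.  Lemma~\ref{lem:weights} gives
$q\le\frac14$, and AM--GM gives
$\prod_fc_f^{c_f/3}\le\frac13\sum_fc_f^2=3q$.  By \eqref{eq:affine} and
\eqref{eq:caps},
\[
 \mu(P)^2\ge\left(\frac{3\sqrt3\,\iota(\Pc)}{q}\right)^3
 \ge81\sqrt3\cdot36\pi\cdot\frac{1-q}{q^3(1-2q)^2}.
\]
The last fraction decreases on $(0,\frac14]$, since $4/(1-2q)<3/q$
there.  Its value at $\frac14$ is $192$, and
$81\sqrt3\cdot36\pi\cdot192>1745^2$.
\end{proof}

\subsection{Arbitrary faces}

We now work with $P$ itself and let all large faces be principal.

\begin{proposition}\label{prop:Lq}
If $A=1$, then $L+4.5\,q(P)\ge5.49$.
\end{proposition}

\begin{proof}
Here $\sum_fs_f^2=1$ and $q=\sum_fs_f^4$.  Call $f$ principal if
$s_f\ge0.23$, and let $b$ be the number of principal faces.  Put
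\[
 \psi_{\lambda,t}(s):=ts-\lambda s^2+4.5\,s^4,\qquad
 \sigma_\lambda(t):=\min_{s\ge0.23}\psi_{\lambda,t}(s).
\]
If $L\ge\sum_ft_fs_f$, then for every $\lambda$,
\[
 L+4.5\,q\ge\lambda+\sum_f\psi_{\lambda,t_f}(s_f).
\]
We take the $t_f$ from Proposition~\ref{prop:sharing}, with the
following parameters.  Where no $j$ is listed, we use
$t'=2(1-\rho)\sqrt\pi$.
\begin{center}
\begin{tabular}{@{}cccccc@{}}
\toprule
$b$ & $\rho$ & $j$ & $\lambda$ & $t'$ & $0.23\lambda-4.5(0.23)^3$\\
\midrule
$0,1$  & $0.5$      &     & $7$    & $>1.772$ & $<1.556$\\
$2,3$  & $0.75$     & $3$ & $5$    & $>1.139$ & $<1.096$\\
$4$    & $0.76$     & $4$ & $4.35$ & $=0.960$ & $<0.946$\\
$5$    & $0.75$     & $5$ & $4.35$ & $>0.952$ & $<0.946$\\
$\ge6$ & $1/\sqrt2$ &     & $4.35$ & $>1.038$ & $<0.946$\\
\bottomrule
\end{tabular}
\end{center}
The function $\lambda s-4.5s^3$ increases on $[0,0.23]$.  The last two
columns therefore show that $\psi_{\lambda,t'}(s_f)\ge0$ for every face
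that is not principal.  Hence
\begin{equation}\label{eq:lagrange}
 L+4.5\,q\ge\lambda+\sum_{f\ \mathrm{principal}}
                 \sigma_\lambda\bigl(\tau(k_f,\rho)\bigr).
\end{equation}

For $1\le b\le3$, take $k_f=b-1$.  For $b\ge4$, the neighbor relation
makes the principal faces into a simple planar graph.  Add edges until
it is maximal planar, and let $k_f$ be the resulting degrees.  Then
$3\le k_f\le b-1$ and $\sum_fk_f=6b-12$.  So the degrees are
$(3,3,3,3)$ when $b=4$ and $(4,4,4,3,3)$ when $b=5$.
The values in Appendix~\ref{sec:numerics} bound the right side of
\eqref{eq:lagrange} from below by
\begin{align*}
 7-1.221&=5.779 &&(b\le1),\\
 5+2(0.278)&=5.556 &&(b=2),\\
 5+3(0.189)&=5.567 &&(b=3),\\
 4.35+4(0.285)&=5.490 &&(b=4),\\
 4.35+3(0.192)+2(0.282)&=5.490 &&(b=5).
\end{align*}
For $b\ge6$, a principal face with $k_f=3,4,5,6$ contributes at least
$0.262$, $0.192$, $0.142$, $0.119$, respectively, and one with $k_f\ge7$
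contributes at least $0.070$.  In every case this is at least
$0.192-0.05(k_f-4)$.  The right side of \eqref{eq:lagrange} is then at
least
\[
 4.35+0.192\,b-0.05(2b-12)=4.95+0.092\,b\ge5.502.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Scale $P$ so that $A=1$.  Proposition~\ref{prop:Lq} and
\eqref{eq:tangent-prism} give $L\ge5.49-4.5\,q>11.5\,V^{1/3}$.  The
second assertion is Proposition~\ref{prop:triangles}.
\end{proof}

\appendix
\section{The quartic minima}\label{sec:numerics}

\subsection{The coefficients}

Taking $r=\rho$ in the definition of $\tau(k,\rho)$ gives
\begin{gather*}
 \tau(1,0.75)>2.508,\qquad \tau(2,0.75)>2.349,\qquad \tau(3,0.75)>2.178,\\
 \tau(3,0.76)>2.186,\qquad \tau(3,1/\sqrt2)>2.137.
\end{gather*}
The remaining coefficients come from \eqref{eq:tau-k} and the bound
$\tau(k,\rho)\ge\sqrt\pi$:
\[
 \tau_4=2,\qquad \tau_5>1.905,\qquad \tau_6>1.861,\qquad \sqrt\pi>1.772.
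\]
Since $\sigma_\lambda(t)$ increases with $t$, it suffices to bound it at
these decimal values.

\subsection{The minima}

Write $\psi=\psi_{\lambda,t}$.  Its derivative $t-2\lambda s+18s^3$ is
strictly convex for $s>0$, so $\psi$ has at most one local minimum
there.  Thus $\sigma_\lambda(t)$ is attained at that point or at
$s=0.23$.

In each row below, $|\psi'(s_0)|<0.003$, and $\psi''\ge3$ on
$[s_0-0.01,\infty)$.  The local minimum therefore lies within $0.001$ of
$s_0$, and its value exceeds $\psi(s_0)-2\cdot10^{-6}$.  The values of
$\psi$ in the table are rounded down.
\begin{center}
\begin{tabular}{@{}cccrrr@{}}
\toprule
$\lambda$ & $t$ & $s_0$ & $\psi(0.23)$ & $\psi(s_0)$
          & $\sigma_\lambda(t)\ge$\\
\midrule
$7$    & $1.772$ & $0.810$ & $0.04985$ & $-1.22028$ & $-1.221$\\
$5$    & $2.508$ & $0.550$ & $0.32493$ & $0.27867$  & $0.278$\\
$5$    & $2.349$ & $0.572$ & $0.28836$ & $0.18943$  & $0.189$\\
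$4.35$ & $2.186$ & $0.480$ & $0.28525$ & $0.28591$  & $0.285$\\
$4.35$ & $2.178$ & $0.482$ & $0.28341$ & $0.28207$  & $0.282$\\
$4.35$ & $2.137$ & $0.492$ & $0.27398$ & $0.26210$  & $0.262$\\
$4.35$ & $2.000$ & $0.519$ & $0.24247$ & $0.19277$  & $0.192$\\
$4.35$ & $1.905$ & $0.534$ & $0.22062$ & $0.14275$  & $0.142$\\
$4.35$ & $1.861$ & $0.540$ & $0.21050$ & $0.11911$  & $0.119$\\
$4.35$ & $1.772$ & $0.552$ & $0.19003$ & $0.07048$  & $0.070$\\
\bottomrule
\end{tabular}
\end{center}

\section*{Acknowledgments}

The plan of Section~\ref{sec:affine} is due to Hales and Song.  The
position used there is Petty's, and the determinant estimate belongs to
Ball and Barthe.  Comparison with a disk or a ball from which segments
or caps have been cut is a classical device; see \cite{FT}.  The results
of Melzak and Berger are reported after \cite{Valfells}, and Aberth's
constant is quoted from memory.  No proof above depends on these three
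results.

\end{document}
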